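\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\alp}{alph}
\DeclareMathOperator{\Lft}{Left}
\DeclareMathOperator{\Rgt}{Right}
\newcommand{\SimK}{\textsc{SimK}}
\newcommand{\MaxSimK}{\textsc{MaxSimK}}
\newcommand{\pc}[1]{\langle #1\rangle}

\title{Testing Simon's Congruence without Decompression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon's congruence $\sim_k$ identifies the words that no subsequence of length at most $k$ tells apart. Gawrychowski, Kosche, Ko\ss, Manea and Siemer showed that, for words $s$ and $t$ of total length $n$, the largest $k$ with $s\sim_k t$ and a shortest distinguishing word can be found in $O(n)$ time. We show that, up to factors depending polynomially on the alphabet size $\sigma$ and on $\log n$, the length can be replaced by the compressed size. If the words are given by straight-line programs of total size $g$, both tasks can be solved deterministically in $g\cdot(\sigma\log n)^{O(1)}$ time. This is polynomial in $g$ over arbitrary alphabets, although $n$ may be exponential in $g$, and it answers a question of Schnoebelen and Veron. For alphabets of polylogarithmic size the bound is optimal up to logarithmic factors. For large alphabets, a polynomial dependence on $\sigma$ is necessary under the Orthogonal Vectors hypothesis.

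For uncompressed words over any fixed alphabet, stored in packed form, the same method lowers the running time from $O(n)$ to the optimal $O(n/\log n)$.
\end{abstract}

\section{Introduction}

Erasing letters from a word leaves one of its subsequences. Two words can be compared by asking how long a subsequence must be in order to occur in only one of them. This leads to the congruence $\sim_k$ of Simon~\cite{Simon75}, which holds between words whose subsequences agree up to length $k$. It underlies the theory of piecewise testable languages, and its combinatorics is presented in~\cite{SS}. We study the two basic algorithmic questions about it.

\begin{problem}[\SimK]
Decide, for words $s,t$ and a number $k$, whether $s\sim_k t$.
\end{problem}

\begin{problem}[\MaxSimK]
Compute, for words $s,t$, the largest $k$ with $s\sim_k t$ (or $\infty$ if $s=t$).
\end{problem}

Throughout, $n=|s|+|t|$ and $\sigma$ is the number of distinct letters of $st$. We work on a Word RAM with memory words of $\Theta(\log n)$ bits; see Appendix~\ref{sec:model}.

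H\'ebrard~\cite{Hebrard} solved \MaxSimK\ in linear time for binary words, and Garel~\cite{Garel} and Simon~\cite{Simon03} obtained $O(\sigma n)$ time in general. Fleischer and Kufleitner~\cite{FK} solved \SimK\ through normal forms, which Barker et al.~\cite{Barker} then computed in $O(n)$ time. Finally, Gawrychowski, Kosche, Ko\ss, Manea and Siemer~\cite{GKKMS} solved \MaxSimK, and found a shortest distinguishing word, in $O(n)$ time. Later work treated pattern matching under $\sim_k$~\cite{KKH} and the structure of the congruence classes~\cite{FHHN}. To our knowledge, $O(n)$ has remained the best bound for both problems.

This bound is optimal when each letter takes a memory word of its own, but words often have much shorter descriptions. A \emph{straight-line program} (SLP) is a context-free grammar generating a single word, whose length may be exponential in the size $g$ of the grammar. Equality of words given by SLPs can be tested in polynomial time~\cite{Plandowski}, in $O(g\log n)$ time~\cite{Jez}, and in $\mathsf{NC}$~\cite{LN}. Subsequences behave much worse: Lohrey~\cite{Lohrey} recently proved that testing whether one such word is a subsequence of another is $\mathsf{PSPACE}$-complete. Taking $k=|s|$, we see that even one of the two inclusions that make up $s\sim_k t$ is $\mathsf{PSPACE}$-hard to test. Polynomial algorithms are known for two parameters of a single compressed word, the universality index~\cite{SV} and the piecewise complexity~\cite{SVV}. Schnoebelen and Veron~\cite[Section~1]{SV} record it as unknown whether the length of a shortest distinguishing word of two compressed words can be computed efficiently.

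\paragraph{Our results.}
Given SLPs of total size $g$, we solve \MaxSimK\ and compute an SLP for a shortest distinguishing word in deterministic $g\cdot(\sigma\log n)^{O(1)}$ time (Theorem~\ref{thm:main}). Since $\sigma$ and $\log n$ are $O(g)$, compressed \SimK\ is in $\mathsf P$, with the alphabet part of the input and $k$ in binary. For packed words over a fixed alphabet we solve both tasks in optimal $O(n/\log n)$ time (Theorem~\ref{thm:packed}). One might hope for $g\log^{O(1)}n$ time over all alphabets. We show that even $g\sigma^{1-\varepsilon}\log^{O(1)}n$ time would refute the Orthogonal Vectors hypothesis (Theorem~\ref{thm:lower}). We do not determine the optimal exponent of $\sigma$.

Our algorithm lowers the alphabet size one step at a time. A theorem of Fleischmann, H\"ofer, Huch and Nowotka~\cite{FHHN} reduces the comparison of two words to comparisons of corresponding \emph{pieces}, which are factors with a single arch. We reduce a comparison of pieces to comparisons of factors with fewer distinct letters. This recursion produces exponentially many comparisons, but we prove that they involve only $g\sigma^{O(1)}$ distinct pieces. A minimum spanning forest of the comparisons therefore suffices. To find one without listing the comparisons, we adapt a technique of Gawrychowski and Kociumaka~\cite{GK}, who thinned out substring equations on an uncompressed text using spanners and periodicity.

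Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:reduce} develops the recursion, and Section~\ref{sec:sparse} shows how to keep it small. The algorithms are assembled in Section~\ref{sec:algo}. Section~\ref{sec:concl} lists open questions, and Appendix~\ref{sec:model} contains the lower bounds.

\section{Preliminaries}\label{sec:prelim}

We write $[i:j]=\{i,\dots,j\}$, $\alp(w)$ for the set of letters of $w$, and $z\preceq w$ if $z$ is a subsequence of $w$. The factor strictly between positions $e$ and $f$ is $w(e,f)=w[e+1]\cdots w[f-1]$. In $w(e,f]$ and $w[e,f)$, the position at the square bracket is included.

\begin{definition}
A word \emph{distinguishes} $u$ and $v$ if it is a subsequence of exactly one of them. Let $D(u,v)$ be the least length of such a word, with $D(u,u)=\infty$. For an integer $k$, we write $u\sim_k v$ if $D(u,v)>k$.
\end{definition}

Thus \MaxSimK\ asks for $D(s,t)-1$. Each $\sim_k$ is a congruence. Transitivity gives
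\begin{equation}\label{eq:ultra}
D(u,w)\ge\min\{D(u,v),D(v,w)\}.
\end{equation}

We fix $T=\#s\#t\#$, where $\#$ is a new letter. A \emph{factor} of $T$ always comes with an occurrence $T(e,f)$, where $1\le e<f\le|T|$. It is stored as its \emph{endpoints} $e$ and $f$.

\paragraph{Arches.}
We recall the factorization of H\'ebrard~\cite{Hebrard}. Let $B$ be a nonempty alphabet, and call a word over $B$ \emph{full} if it contains every letter of $B$. An \emph{arch} is a full word with no full proper prefix, and a \emph{co-arch} is the reversal of an arch. For $u=T(e,f)\in B^*$, let $m=\iota_B(u)$ be the maximum number of disjoint full factors of $u$. Cutting greedily from the left yields $m$ arches, which end at positions $X_1<\dots<X_m$. Cutting from the right yields $m$ co-arches, which start at positions $Y_1>\dots>Y_m$. Put $X_0=e$ and $Y_0=f$. By the greedy choice, for $i,j\in[0:m]$,
\begin{equation}\label{eq:interleave}
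X_i<Y_j\iff i+j\le m.
\end{equation}
All words of $B^m$ are subsequences of $u$. The word $T[X_1]\cdots T[X_m]c$ is not, if $c\in B$ is missing from $T(X_m,f)$. So the \emph{shortest absent words} of $u$ over $B$ have length $m+1$. We write $\iota(u)$ when $B=\alp(u)$.

\paragraph{Straight-line programs and periods.}
An SLP has one rule $A\to a$ or $A\to A'A''$ for each nonterminal $A$, and no cycles. An SLP of size $g$ for a word of length $n$ can be turned in $O(g)$ time into one of size $O(g)$ and depth $O(\log n)$~\cite{GJL}. In the compressed setting we fix such an SLP for $T$, without unused rules.

A sequence has \emph{period} $p$ if its entries at distance $p$ are equal. By the theorem of Fine and Wilf~\cite{FW}, a sequence of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

\paragraph{Queries.}
For a letter $c$ and a word $w$, let
\[
\lambda(c,w)=\min\{|z| : z\preceq w,\ cz\not\preceq w\}.
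\]
A word $z$ attaining the minimum \emph{realises} $\lambda(c,w)$. This quantity goes back to~\cite{SS}, and min-plus algebra is used in a similar way in~\cite{SVV}.

\begin{lemma}\label{lem:query}
After $O(g\sigma^3)$ preprocessing time, each of the following \emph{queries} on a factor $w$ of $T$ takes $O(\sigma^2\log^2n)$ time:
\begin{enumerate}
\item compute $\lambda(\cdot,w)$, $\alp(w)$, or the first or last occurrence of a given letter;
\item for a nonempty $B\supseteq\alp(w)$, compute $\iota_B(w)$, a given $X_i$, or a given $Y_j$;
\item compute a word realising $\lambda(c,w)$, or a shortest absent word over $B$, as a product of $O(\log n)$ nonterminals of a precomputed grammar.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda(c,\varepsilon)=0$ and
\[
\lambda(a,aw)=1+\lambda(a,w),\qquad
\lambda(c,aw)=\min\{1+\lambda(a,w),\lambda(c,w)\}\quad(c\ne a).
\]
Indeed, if $z$ realises $\lambda(a,w)$, then $az$ is a candidate for every $\lambda(c,aw)$. If $c\neq a$, so is a word realising $\lambda(c,w)$. Conversely, let $z$ realise $\lambda(c,aw)$. If $z\preceq w$, then $c\ne a$ and $|z|\ge\lambda(c,w)$. Otherwise $z=az'$ with $z'\preceq w$ and $az'\not\preceq w$, so $|z|\ge1+\lambda(a,w)$.

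Prepending a letter thus multiplies the vector $\lambda$ by a min-plus matrix, in which each finite entry carries a word, $a$ or $\varepsilon$. We compute the product matrix of every nonterminal, and store the word of each finite entry as a grammar rule. A factor of $T$ is a product of $O(\log n)$ nonterminals. Hence $\lambda(\cdot,w)$ and realising words are found in $O(\sigma^2\log n)$ time.

Now $\alp(w)=\{c:\lambda(c,w)>0\}$ and $\iota_B(w)=\min_{c\in B}\lambda(c,w)$. A minimising $c$ followed by a realising word is a shortest absent word. The positions are found by binary search over the prefixes or suffixes of $w$.
\end{proof}

\section{Reducing the alphabet of a comparison}\label{sec:reduce}

In this section we express $D(u,v)$ through pairs of factors with fewer distinct letters. Three cases are immediate. If $u=v=\varepsilon$, then $D(u,v)=\infty$. If $\alp(u)\neq\alp(v)$, then $D(u,v)=1$. If the alphabets agree but $\iota(u)\ne\iota(v)$, then $D(u,v)=1+\min\{\iota(u),\iota(v)\}$. We call all other pairs \emph{compatible}.

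\subsection{The pieces of a word}

\begin{definition}
Let $u\neq\varepsilon$, $B=\alp(u)$ and $m=\iota(u)$. For $1\le i\le j\le m$, put $u\pc{i:j}=T(X_{i-1},Y_{m-j})$. The \emph{pieces} of $u$ are the factors $u\pc i=u\pc{i:i}$.
\end{definition}

By~\eqref{eq:interleave}, the word $u\pc{i:j}$ has alphabet $B$ and $j-i+1$ arches, and its pieces are $u\pc i,\dots,u\pc j$. Consecutive pieces may overlap, but $u\pc i$ and $u\pc{i+2}$ are disjoint.

The next two lemmas are known~\cite{KKS,FHHN}; pieces are the $\alpha\beta\alpha$-factors of~\cite{FHHN}. We give proofs because we need the distinguishing words they produce.

\begin{lemma}\label{lem:pad}
Let $u,v,w\in B^*$.
\begin{enumerate}
\item[(a)] If $u\sim_d v$ with $d\ge0$, and $\iota_B(w)\ge j$, then $wu\sim_{d+j}wv$ and $uw\sim_{d+j}vw$.
\item[(b)] If $P,P'$ are products of $i$ arches each, and $Q,Q'$ are products of $j$ co-arches each, then $D(PuQ,P'vQ')\le i+j+D(u,v)$.
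\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z\preceq wu$ with $|z|\le d+j$. Remove the longest prefix of $z$ that is a subsequence of $w$. What remains has length at most $d$ and is a subsequence of $u$, hence of $v$. So $z\preceq wv$. The other inclusions are symmetric.

(b) Say $z\preceq u$ and $z\not\preceq v$. Let $y$ be a shortest absent word of $P'$ without its last letter, and $y'$ one of $Q'$ without its first letter. Take $y=\varepsilon$ if $i=0$, and $y'=\varepsilon$ if $j=0$. Then $|y|=i$ and $|y'|=j$, so $yzy'\preceq PuQ$. An embedding of $yzy'$ in $P'vQ'$ would have to place $z$ inside $v$, which is impossible.
\end{proof}

\begin{lemma}[\cite{FHHN}]\label{lem:chain}
If $u,v$ are compatible and have $m$ arches, then
\[
D(u,v)=m-1+\min_{i\in[1:m]}D(u\pc i,v\pc i).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:pad}(b) gives ``$\le$''. Conversely, let $d\ge1$ and $u\pc i\sim_d v\pc i$ for all $i$. We show $u\sim_{d+m-1}v$ by induction on $m$, the case $m=1$ being trivial.

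Write $u=Pu'$ and $v=P'v'$, where $P,P'$ are the first arches. By induction $u'\sim_{d+m-2}v'$, so $P'u'\sim_{d+m-1}v$ by (a). Next write $u\pc1=P\alpha$ and $v\pc1=P'\alpha'$. By (b) we have $\alpha\sim_{d-1}\alpha'$, and then (a) gives $P'\alpha\sim_dP'\alpha'\sim_dP\alpha$. Finally $u'=\alpha w$, where $w$ consists of $m-1$ co-arches. So (a) gives $u=P\alpha w\sim_{d+m-1}P'\alpha w=P'u'$.
\end{proof}

\subsection{Comparing two pieces}

Let $D_c(p,q)$ be the least length of a word that ends with $c$ and distinguishes $p$ and $q$. It is $\infty$ if $c$ occurs in neither word, and $1$ if $c$ occurs in exactly one. Otherwise
\begin{equation}\label{eq:Dc}
D_c(p,q)=1+D(p^{(c)},q^{(c)}),
\end{equation}
where $p^{(c)}$ is the prefix of $p$ that precedes the last $c$.

\begin{lemma}\label{lem:context}
For all words $p,q,w$, we have $D(pw,qw)=\min_c\,\bigl(D_c(p,q)+\lambda(c,w)\bigr)$.
\end{lemma}

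\begin{proof}
Let $y$ end with $c$, with $y\preceq p$ and $y\not\preceq q$, and let $z$ realise $\lambda(c,w)$. Then $yz\preceq pw$. Since $cz\not\preceq w$, an embedding of $yz$ in $qw$ would place $y$ in $q$. So $yz$ distinguishes $pw$ and $qw$.

Conversely, let $x\preceq pw$ and $x\not\preceq qw$. Write $x=yz$, where $z$ is the longest suffix of $x$ with $z\preceq w$. Then $y\preceq p$ and $y\not\preceq q$, so $y$ has a last letter $c$. By maximality $cz\not\preceq w$. Hence $|x|\ge D_c(p,q)+\lambda(c,w)$.
\end{proof}

Let $u,v$ be compatible, with one arch and $\ell$ distinct letters. Cut them at the first occurrences of their letters:
\[
u=a_1u_1a_2u_2\cdots a_\ell u_\ell,\qquad v=b_1v_1b_2v_2\cdots b_\ell v_\ell .
\]
Let $U_j$ and $V_j$ be the suffixes that follow the displayed $a_j$ and $b_j$. For $j<\ell$ put $p_j=u_ja_{j+1}$ and $q_j=v_jb_{j+1}$, so that $U_j=p_jU_{j+1}$ and $V_j=q_jV_{j+1}$. Call $j$ \emph{crossing} if $\{a_1,\dots,a_j\}\ne\{b_1,\dots,b_j\}$. We pair the suffixes by rank rather than by letter, as the P-Connection of~\cite{GKKMS} does.

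\begin{lemma}\label{lem:onearch}
For $k\ge0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $u\sim_{k+1}v$;
\item[(ii)] $U_j\sim_kV_j$ for all $j$, and $U_j\sim_kU_{j+1}$ for all crossing $j$;
\item[(iii)] $u_\ell\sim_kv_\ell$, $p_jU_{j+1}\sim_kq_jU_{j+1}$ for all $j<\ell$, and $p_jU_{j+1}\sim_kU_{j+1}$ for all crossing $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal U_j$ and $\mathcal V_j$ be the sets of subsequences of length at most $k$ of $U_j$ and $V_j$. Both sequences of sets decrease with $j$. Define the permutation $\pi$ by $a_j=b_{\pi(j)}$. Sorting subsequences by their first letter shows that (i) says $\mathcal U_j=\mathcal V_{\pi(j)}$ for all $j$.

Assume this. Two decreasing sequences that are permutations of each other are equal, so $\mathcal U_j=\mathcal V_j$ for all $j$. If $j$ is crossing, some $i\le j$ has $\pi(i)>j$. Then
\[
\mathcal U_j\subseteq\mathcal U_i=\mathcal V_{\pi(i)}\subseteq\mathcal V_{j+1}=\mathcal U_{j+1}\subseteq\mathcal U_j,
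\]
which proves (ii). Conversely, assume (ii), and let $j<j'$ be consecutive non-crossing indices in $[0:\ell]$. Then $\pi$ maps $[j+1:j']$ onto itself, and all sets $\mathcal U_i,\mathcal V_i$ with $i$ in this interval coincide. This gives (i).

Finally, $U_{j+1}\sim_kV_{j+1}$ implies $V_j\sim_kq_jU_{j+1}$. As $U_\ell=u_\ell$ and $V_\ell=v_\ell$, downward induction on $j$ shows that (ii) and (iii) are equivalent.
\end{proof}

\begin{corollary}\label{cor:descent}
With $O(\ell^2)$ queries, we can write $D(u,v)$ as the minimum of $O(\ell^2)$ terms. Each term is a known number or has the form $\omega+D(u',v')$, where $\omega$ is known and $(u',v')$ is $(u_\ell,v_\ell)$ or some $(p_j^{(c)},q_j^{(c)})$. All these words have fewer than $\ell$ distinct letters.
\end{corollary}

\begin{proof}
By (iii), $D(u,v)-1$ is the minimum of $D(u_\ell,v_\ell)$, the values $D(p_jU_{j+1},q_jU_{j+1})$ for $j<\ell$, and the values $D(p_jU_{j+1},U_{j+1})$ for crossing $j$. Expand the last two kinds by Lemma~\ref{lem:context} and~\eqref{eq:Dc}. The words $u_\ell,v_\ell$ miss a letter because $u,v$ have one arch. Moreover $\alp(p_j^{(c)})\subseteq\{a_1,\dots,a_j\}$ and $\alp(q_j^{(c)})\subseteq\{b_1,\dots,b_j\}$.
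\end{proof}

\subsection{Recovering a distinguishing word}

We cannot afford to test whether a compressed word is a subsequence of another. The following procedure therefore keeps track of which of the two words contains its output.

\begin{lemma}\label{lem:witness}
For factors $u\ne v$ of $T$, we can find a shortest distinguishing word, and decide which of $u,v$ contains it, with $O(\sigma^3+\sigma\log n)$ queries and evaluations of $D$ on factors of $T$.
\end{lemma}

\begin{proof}
If $u,v$ are not compatible, return a letter occurring in only one of them or, if there is none, a shortest absent word of the one with fewer arches. If they are compatible and have several arches, we find a minimising index $i$ of Lemma~\ref{lem:chain} by bisection, evaluating $D$ on pairs $(u\pc{j:j'},v\pc{j:j'})$. We recurse on $(u\pc i,v\pc i)$ and extend the result as in Lemma~\ref{lem:pad}(b).

Suppose they have one arch, and let $k=D(u,v)-1\geq 1$. Condition (ii) of Lemma~\ref{lem:onearch} holds for $k-1$ and fails for $k$. There are two cases.

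\emph{Case 1: $U_j\not\sim_kV_j$ for some $j$.} Take the largest such $j$. We first find a word $z$ of length $k$ distinguishing $U_j$ and $V_j$. If $j=\ell$, we recurse on $(u_\ell,v_\ell)$. Otherwise $V_j\sim_kq_jU_{j+1}$, so it suffices to distinguish $p_jU_{j+1}$ and $q_jU_{j+1}$. We find the best letter $c$ in Lemma~\ref{lem:context} and build $z$ as in its proof, recursing on $(p_j^{(c)},q_j^{(c)})$ if $c$ occurs in both words. Say $z\preceq U_j$ and $z\not\preceq V_j$; the other case is symmetric. Pick $a\in\{a_1,\dots,a_j\}\setminus\{b_1,\dots,b_{j-1}\}$. Then $az\preceq u$ and $az\not\preceq v$.

\emph{Case 2: $U_j\sim_kV_j$ for all $j$.} Then $D(U_j,U_{j+1})=k$ for some crossing $j$. Lemma~\ref{lem:context} with $q=\varepsilon$ gives a word $z\preceq U_j$ of length $k$ with $z\not\preceq U_{j+1}$, hence $z\not\preceq V_{j+1}$. Pick $a\in\{a_1,\dots,a_j\}\setminus\{b_1,\dots,b_j\}$. Again $az\preceq u$ and $az\not\preceq v$.

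Each call makes at most one recursive call, and the alphabet shrinks at least every second call. A call uses $O(\sigma^2+\log n)$ queries and evaluations.
\end{proof}

\section{Sparsifying a system of comparisons}\label{sec:sparse}

Lemma~\ref{lem:chain} may produce exponentially many pairs at once, and $\sigma$ nested uses of Corollary~\ref{cor:descent} may produce $\sigma^{\Omega(\sigma)}$ pairs. This section removes both difficulties.

\subsection{Anchored factors}

For a position $e$ of $T$, let $e^-$ and $e^+$ be the previous and the next position holding the letter $T[e]$. If there is none, take $0$ and $|T|+1$, respectively. Put $\Lft(e)=\alp(T(e^-,e])$ and $\Rgt(e)=\alp(T[e,e^+))$.

\begin{definition}
A factor $u=T(e,f)$ is \emph{anchored} if neither $\Lft(e)$ nor $\Rgt(f)$ is a proper subset of $\alp(u)$.
\end{definition}

\begin{lemma}\label{lem:anchored}
The factors $s$ and $t$ are anchored. If $u\neq\varepsilon$ is anchored, so is every $u\pc{i:j}$. If in addition $\iota(u)=1$, so are $u_\ell$ and every $p_j^{(c)}$.
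\end{lemma}

\begin{proof}
For $s$ and $t$, both sets contain $\#$. An endpoint inherited from $u$ keeps its property, because the alphabet of the factor does not grow. It remains to check the new endpoints.

The last letter of an arch occurs only once in it. So $\Lft(X_i)\supseteq\alp(u)$ for $i\ge1$, and symmetrically $\Rgt(Y_j)\supseteq\alp(u)$ for $j\ge1$. This settles $u\pc{i:j}$, and also $u_\ell$, whose left endpoint is $X_1$.

Let $p_j^{(c)}=T(e,f)$. As $e$ is the first $a_j$ in $u$, we have $\Lft(e)\supseteq\{a_1,\dots,a_j\}\supseteq\alp(p_j^{(c)})$. As $f$ is the last $c$ in $p_j$, the set $\Rgt(f)$ contains the last letter $a_{j+1}$ of $p_j$. This letter does not occur in $p_j^{(c)}$.
\end{proof}

Consider a node of the derivation tree with rule $A\to A'A''$. Its \emph{cut} $\kappa$ is the last position derived from its left child. If the node spans both endpoints of a factor, the \emph{name} of the factor at this node consists of $A$ and the two endpoints, counted from the start of the node. Factors with the same name are equal as words.

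\begin{lemma}\label{lem:count}
Fix a nonterminal $A$ and integers $\ell,M\ge1$ and $r\ge0$. Consider the anchored factors $u=T(e,f)$ whose endpoints are spanned by a node labelled $A$, with cut $\kappa\ge e$, and which satisfy, for $B=\alp(u)$,
\[
|B|=\ell,\qquad\iota(u)=M,\qquad T(e,\kappa]\in B^*,\qquad\iota_B(T(e,\kappa])=r .
\]
These factors have $O(\sigma^4)$ distinct names at those nodes.
\end{lemma}

\begin{proof}
We count positions within the word $W$ derived from $A$. If $r=0$, let $Y=\kappa+1$. If $r\ge1$, let $Y$ be the start of the $r$-th co-arch of $W(e,\kappa]$ from the right; in this case $B$ consists of the first $\ell$ distinct letters met when reading $W$ leftwards from $\kappa$. Either way, $Y$ depends only on $A,\ell,r$, and $\alp(W(e,Y))\subsetneq B$.

Let $a=W[e]$. If $e$ is the first $a$ in $W$, then $a$ determines $e$. Otherwise $e^-$ lies in $W$. Since $u$ is anchored, some $c\in\Lft(e)$ is missing from $W(e,Y)$. The last $c$ before $Y$ is therefore at a position $x$ with $e^-<x\le e$, and $e$ is the first $a$ at or after $x$. So $a$ and $c$ determine $e$, which leaves $O(\sigma^2)$ choices in total.

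Given $e$, the set $B$ consists of the first $\ell$ distinct letters after $e$. This determines the end $X_M$ of the last arch of $u$, and $\alp(W(X_M,f))\subsetneq B$. The mirror image of the previous argument leaves $O(\sigma^2)$ choices for $f$.
\end{proof}

\subsection{Technical tools}

We need a spanner whose detours have few edges and use no heavier edge. The construction is the clustering of Baswana and Sen~\cite{BS}, derandomised by hitting sets in the spirit of~\cite{RTZ}.

\begin{lemma}\label{lem:spanner}
Let $G$ be an edge-weighted multigraph with $N\ge 2$ vertices and $E$ edges, loops allowed. In $(N+E)\log^{O(1)}(N+E)$ time we can compute a subgraph $H$ with $O(N\log^2N)$ edges and, for each edge $x$ of $G$, a walk in $H$ between the ends of $x$. This walk has at most $2\log_2N+1$ edges, none heavier than $x$.
\end{lemma}

\begin{proof}
We proceed in rounds $i=0,1,\dots$, starting with all edges \emph{live}. Before round $i$, each vertex $v$ with a live edge has a \emph{centre} and stores a walk in $H$ to it. The walk has at most $i$ edges, none heavier than any live edge at $v$. Initially each vertex is its own centre.

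In a round, $v$ lists the distinct centres of the other ends of its live edges, ordered by the lightest live edge leading to each. Let $C$ be the number of centres and $R=2\lceil1+\ln N\rceil$. We choose a set of \emph{surviving} centres that meets the first $R$ entries of every list with at least $R$ entries. If $C<R$, the empty set will do. Otherwise some centre always meets an $R/C$ fraction of the lists not yet met. So the greedy algorithm chooses at most $(C/R)\ln N+1\le C/2$ centres.

All vertices now act simultaneously. Vertex $v$ truncates its list after the first surviving centre, if there is one, so at most $R$ entries remain. For each remaining centre $c$, it puts into $H$ the lightest live edge $vv'$ leading to $c$, and kills every live edge $vv''$ leading to $c$. The walk from $v$ through $v'$ and $c$ to $v''$ has at most $2i+1$ edges. By the invariant, none is heavier than $vv''$.

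If the list of $v$ had no surviving centre, all edges at $v$ are now dead. Otherwise the last entry $c$ of the truncated list becomes the centre of $v$, with the walk through the corresponding $v'$. The edges still live at $v$ are at least as heavy as $vv'$, so the invariant is kept. The number of centres at least halves in each round. Hence no edge is live after round $\lfloor\log_2N\rfloor$.
\end{proof}

\subsection{From long equations to pairs of pieces}

\begin{definition}
An \emph{equation of order $\ell$} is a triple $(u,v,\omega)$, where $u,v$ are compatible anchored factors with $\ell$ distinct letters and $\omega$ is an integer \emph{weight}. Its \emph{length} is $\iota(u)$, and its \emph{value} is $\omega+\min_iD(u\pc i,v\pc i)$. Its \emph{restriction} to $[i:j]$ is $(u\pc{i:j},v\pc{i:j},\omega)$. The value of a set of equations is the least value of a member.
\end{definition}

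An equation \emph{holds at} an integer $\theta$ if its value exceeds $\theta$. This means that the two sequences of pieces are equal modulo $\sim_{\theta-\omega}$. It lets us treat equations like the substring equations of~\cite{GK}.

\begin{lemma}\label{lem:sparse}
Given $E$ equations of order $\ell$, we can compute a set of $O(g\sigma^4)$ equations of order $\ell$ and length $1$ that has the same value. This takes $(E+g\sigma^4)\log^{O(1)}n$ queries and additional time.
\end{lemma}

\begin{proof}
A \emph{padded equation of scale $L$}, for a power of two $L$, is an equation of length $3L$. Its \emph{core} is its restriction to $[L+1:2L]$. An equation of length $1$ is its own core. All factors formed below are anchored by Lemma~\ref{lem:anchored}.

\smallskip\noindent\textbf{Cutting an equation.}
We cut an equation of length $m$ into $O(\log n)$ restrictions, each padded or of length $1$, whose cores cover $[1:m]$. If $m<6$, we take all single indices. Otherwise let $L_0$ be the largest power of two with $6L_0\le m$. We take the single indices $1$ and $m$, and padded equations with the following cores:
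\begin{itemize}
\item $[L+1:2L]$ and $[m-2L+1:m-L]$, for each power of two $L<L_0$;
\item at most ten intervals of length $L_0$ whose union is $[L_0+1:m-L_0]$.
\end{itemize}
The paddings fit in $[1:m]$. Both the set of restrictions and the set of their cores have the value of the original equation.

We cut all input equations and process the scales in decreasing order. At scale $L$, we replace the current set $\mathcal E$ of padded equations of that scale by a set $\mathcal E'$ of $O(g\sigma^4\log^3n)$ equations of length at most $3L$. For every $\theta$, it will satisfy:
\begin{enumerate}
\item[(1)] if all equations of $\mathcal E$ hold at $\theta$, then so do all equations of $\mathcal E'$;
\item[(2)] if all equations of $\mathcal E'$ hold at $\theta$, then so do all cores of $\mathcal E$.
\end{enumerate}
We then cut the equations of $\mathcal E'$, which creates only scales up to $L/2$.

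Let $\Phi$ be the value of all current equations and $\Psi$ the value of their cores. Always $\Phi\le\Psi$, and initially both equal the value of the input. By (1), $\Phi$ never decreases, and by (2), $\Psi$ never increases. So both stay constant.

\smallskip\noindent\textbf{The graph of one scale.}
There are $O(n^3)$ possible names. We can thus fix $K=O(\log n)$ bounding the walks of Lemma~\ref{lem:spanner} in any graph whose vertices are names. Put
\[
\eta=\left\lfloor\frac{L}{4(K+1)}\right\rfloor,\qquad\mu=(K+1)\eta\le L/4,\qquad M=3L-\eta .
\]

Let $u$ be a side of an equation of $\mathcal E$. Take the lowest node spanning both endpoints $e,f$ of $u$, so that its cut satisfies $e\le\kappa<f$. Let $i_0$ be the number of arches of $u$ that end at or before $\kappa$, and put
\[
o(u)=i_0\bmod(\eta+1),\qquad\hat u=u\pc{o(u)+1:o(u)+M}.
\]
The name of $\hat u$ at this node is a vertex of our graph. We keep one factor for each vertex. As $o(u)\le i_0$, Lemma~\ref{lem:count} applies to $\hat u$ with $r=i_0-o(u)$. This is a multiple of $\eta+1$ in $[0:3L]$, so it takes $O(K)$ values. Hence there are $O(g\sigma^4\log n)$ vertices.

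An equation $(u,v,\omega)\in\mathcal E$ becomes an edge of weight $\omega$ between $\hat u$ and $\hat v$. Its \emph{shift} is $\delta=o(u)-o(v)$ when traversed from $\hat u$ to $\hat v$, and $-\delta$ in the other direction. We have $|\delta|\le\eta$, and the equation pairs $\hat u\pc i$ with $\hat v\pc{i+\delta}$ whenever both indices lie in $[1:M]$.

\smallskip\noindent\textbf{The set $\mathcal E'$.}
We apply Lemma~\ref{lem:spanner}, adding an isolated vertex if necessary, and put the equations of $H$ into $\mathcal E'$. Consider any other edge, from $\hat u$ to $\hat v$, with weight $\omega$ and shift $\delta$. Let $\delta'$ be the total shift of its walk in $H$, and let $p=|\delta-\delta'|\le\mu$. If $p>0$, we record the pair $(p,\omega)$ at $\hat v$.

Let $Z=[2\mu+1:M-2\mu]$, and note that $|Z|\ge L\ge4\mu$. At each vertex $w$, we sort the records by weight and compute the running greatest common divisor of their first components. Whenever it takes a new value $p$, at a record of weight $\omega$, we add to $\mathcal E'$ the equation
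\[
\bigl(w\pc{2\mu+1:M-2\mu-p},\ w\pc{2\mu+1+p:M-2\mu},\ \omega\bigr).
\]
It holds at $\theta$ exactly when the sequence $(w\pc j)_{j\in Z}$ has period $p$ modulo $\sim_{\theta-\omega}$. Each new value is at most half of the previous one, so a vertex contributes $O(\log n)$ equations. Thus $\mathcal E'$ has the claimed size.

\smallskip\noindent\textbf{Proof of (1) and (2).}
Take an edge outside $H$, with the notation above, and write $\equiv$ for $\sim_{\theta-\omega}$. Under either hypothesis, the equations of $H$ hold at $\theta$. Those on the walk have weight at most $\omega$, so the pieces they pair are related by $\equiv$. All partial shifts along the walk have absolute value at most $\mu$. Therefore
\begin{equation}\label{eq:walk}
\hat u\pc i\equiv\hat v\pc{i+\delta'}\qquad\text{for all }i\in[\mu+1:M-\mu].
\end{equation}

For (1), suppose $p>0$ and $j,j+p\in Z$. Put $i=j-\min\{\delta,\delta'\}$. Then $i\in[\mu+1:M-\mu]$ and $\{i+\delta,i+\delta'\}=\{j,j+p\}$. The edge itself gives $\hat u\pc i\equiv\hat v\pc{i+\delta}$, and with~\eqref{eq:walk} we get $\hat v\pc j\equiv\hat v\pc{j+p}$. So each record $(p,\omega)$ is a period on $Z$ modulo $\sim_{\theta-\omega}$, and hence modulo $\sim_{\theta-\omega'}$ for all $\omega'\ge\omega$. Since $|Z|\ge2\mu$, the theorem of Fine and Wilf, applied to the sequence of congruence classes, shows that the running greatest common divisors are periods as well.

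For (2), only the edges outside $H$ need an argument. The core consists of the pairs $\hat u\pc i,\hat v\pc{i+\delta}$ with $i\in[L+1-o(u):2L-o(u)]$. As $L\ge3\mu+\eta$, these indices $i$ lie in $[3\mu+1:M-3\mu]$. So $i+\delta$ and $i+\delta'$ lie in $Z$. If $p=0$, they coincide. Otherwise $\mathcal E'$ contains an equation of weight at most $\omega$ that imposes on $\hat v$ a period dividing $p$. In both cases $\hat v\pc{i+\delta'}\equiv\hat v\pc{i+\delta}$, and~\eqref{eq:walk} gives $\hat u\pc i\equiv\hat v\pc{i+\delta}$.

\smallskip\noindent\textbf{Equations of length 1.}
After scale $1$, only equations of length $1$ remain. Name each side at the lowest node spanning its endpoints. Lemma~\ref{lem:count} with $M=1$ and $r\in\{0,1\}$ shows that there are $O(g\sigma^4)$ names. View the equations as weighted edges between names, and return a minimum spanning forest. A discarded loop has value $\infty$. The ends of any other discarded edge are joined by a forest path with no heavier edge. By~\eqref{eq:ultra}, some edge of that path has a value no larger than that of the discarded edge.

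\smallskip\noindent\textbf{Complexity.}
There are $O(\log n)$ scales, so we cut $E+O(g\sigma^4\log^4n)$ equations in total. Each resulting equation costs $O(1)$ queries and polylogarithmic additional time. Names are identified by sorting.
\end{proof}

\section{Efficiently solving \MaxSimK}\label{sec:algo}

\subsection{The algorithm for compressed words}\label{sec:descr}

\paragraph{Data structures and preprocessing.}
We balance the SLP of $T$ and run the preprocessing of Lemma~\ref{lem:query}. We keep a number $\mathit{best}$, initially $\infty$, and a pool of terms $\omega+D(u,v)$, where $u,v$ are compatible anchored factors. To \emph{insert} a term, we check whether it is a known number or concerns a pair that is not compatible. If so, we evaluate it and replace $\mathit{best}$ by the result when that is smaller. Otherwise we add it to the pool. We begin by inserting $0+D(s,t)$.

\paragraph{The main algorithm.}
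For $\ell=\sigma,\sigma-1,\dots,1$, we perform three steps.
\begin{enumerate}
\item Remove from the pool all terms $\omega+D(u,v)$ with $|\alp(u)|=\ell$. Turn each into the equation $(u,v,\omega+\iota(u)-1)$.
\item Apply Lemma~\ref{lem:sparse} to these equations.
\item For each resulting equation $(u,v,\omega)$, expand $D(u,v)$ by Corollary~\ref{cor:descent}. Add $\omega$ to each term obtained, and insert it.
\end{enumerate}
Finally, we return $\mathit{best}-1$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $s$ and $t$ be words of total length $n$ with $\sigma$ distinct letters, given by SLPs of total size $g$. We can solve \MaxSimK\ and, if $s\neq t$, compute an SLP for a shortest distinguishing word, deterministically in $g\cdot(\sigma\log n)^{O(1)}$ time. In particular, both tasks take time polynomial in $g$ over arbitrary alphabets.
\end{theorem}

\begin{proof}
\emph{Correctness.} Between rounds, $D(s,t)$ is the minimum of $\mathit{best}$ and the terms in the pool. The three steps preserve this minimum by Lemma~\ref{lem:chain}, Lemma~\ref{lem:sparse} and Corollary~\ref{cor:descent}, respectively. All factors are anchored by Lemma~\ref{lem:anchored}. Round $\ell$ inserts only factors with fewer than $\ell$ distinct letters, and compatible words are nonempty. So the pool is empty at the end, and $\mathit{best}=D(s,t)$.

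\emph{Complexity.} Step 2 returns $O(g\sigma^4)$ equations, however many it receives. A round therefore inserts $O(g\sigma^6)$ terms, and all rounds together insert $O(g\sigma^7)$. A round increases the weights by $O(n)$, so they have $O(\log n)$ bits. By Lemmas~\ref{lem:query} and~\ref{lem:sparse}, the total time is $g\sigma^9\log^{O(1)}n$.

Any two factors of $T$ have SLPs of size $O(g)$, so we can evaluate $D$ on them within the same bound. Lemma~\ref{lem:witness} now yields the distinguishing word. It is a product of letters and of words returned by queries, so we obtain it as an SLP.
\end{proof}

For uncompressed words over a fixed alphabet, table lookups can take the place of Lemma~\ref{lem:sparse}.

\begin{theorem}\label{thm:packed}
Fix an alphabet. Given packed words $s$ and $t$ of total length $n$, we can solve \MaxSimK\ and, if $s\ne t$, compute a packed shortest distinguishing word in $O(n/\log n)$ time.
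\end{theorem}

\begin{proof}
Divide $T$ into blocks of $\tau=\Theta(\log n)$ letters, each taking at most $\frac14\log_2n$ bits. In $o(n)$ time we tabulate, for words of length at most $\tau$:
\begin{itemize}
\item the value of $D$ on each pair, using~\cite{GKKMS};
\item the first and last occurrences of the letters, and the min-plus matrix from Lemma~\ref{lem:query} with the words of its entries;
\item for each $B$ and each set of letters already seen in the current arch, the list of arch ends in the word and the set seen afterwards, and likewise for co-arches.
\end{itemize}
A query on a factor of length $h$ is then answered by scanning its blocks in $O(1+h/\tau)$ time. A realising word is obtained in packed form by concatenating one tabulated word per block.

We show by induction on the number of distinct letters that $D(u,v)$ can be computed in $O(1+h/\tau)$ time, where $h=|u|+|v|$. We may assume that $u,v$ are compatible, with $m$ arches. Mark $i\in[0:m]$ if, in $u$ or in $v$, the position $X_i$ is the first or last of the $X$'s in its block, or $Y_{m-i}$ is the first or last of the $Y$'s in its block. There are $O(1+h/\tau)$ marked indices, including $0$ and $m$. A constant number of scans finds them, together with their positions $X_i$ and $Y_{m-i}$ in both words. By Lemma~\ref{lem:chain},
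\[
D(u,v)=\min\,\bigl\{m-(j-i)+D(u\pc{i+1:j},v\pc{i+1:j})\bigr\},
\]
where $i<j$ range over consecutive marked indices.

Suppose $j\ge i+2$. In each word, $X_i,\dots,X_j$ then lie in one block, and so do $Y_{m-i},\dots,Y_{m-j}$. It is the same block, since $X_i<Y_{m-i}\le X_{i+1}$ by~\eqref{eq:interleave}. So this term is read from the table.

If $j=i+1$, the term compares two pieces. Corollary~\ref{cor:descent} reduces it to $O(1)$ pairs of factors of these pieces with fewer letters, to which the induction hypothesis applies. All pieces together have length at most $2h$, so these terms cost $O(1+h/\tau)$ in total. The induction has constant depth, which proves the claim.

For the distinguishing word we follow Lemma~\ref{lem:witness}, but without the bisection. The computation above already gives a minimising range $[i+1:j]$. If it has several pieces, it has at most $\tau$ of them, and we look them all up. The procedure then needs only $O(1)$ queries and evaluations of $D$ besides these lookups.
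\end{proof}

\section{Conclusions and future work}\label{sec:concl}

Simon's congruence can be tested on compressed words in polynomial time, and in nearly linear time when the alphabet is small, although testing either of its two inclusions is $\mathsf{PSPACE}$-hard. The algorithm exploits the fact that $\sim_k$ is an equivalence relation: comparisons can be chained in both directions, so a spanning forest of them carries all the information.

Two gaps remain. First, our bound for the value of \MaxSimK\ contains the factor $\sigma^9$, which we have not optimised, while Theorem~\ref{thm:lower} excludes only $\sigma^{1-\varepsilon}$. Is $g\sigma\log^{O(1)}n$ time attainable? Second, the constant in Theorem~\ref{thm:packed} grows as $\sigma^{O(\sigma)}$. Can packed words be handled in $O(n/\log_\sigma n)$ time for all $\sigma\geq 2$?

\appendix
\section{Computational model and lower bounds}\label{sec:model}

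A memory word holds a position of the uncompressed text, and the usual operations on memory words take constant time. For SLPs we have $\log n=O(g)$, so Theorem~\ref{thm:main} also gives polynomial time when bit operations are counted.

A \emph{packed} word over a fixed alphabet stores $\Theta(\log n)$ letters in each memory word. Theorem~\ref{thm:packed} is optimal for every alphabet with at least two letters. For $s=a^h$ and $t=a^{h+1}$ the answer is $h$, and changing any single letter to $b$ makes it $0$. So $\Omega(n/\log n)$ memory words must be read.

The Orthogonal Vectors problem asks, for $x_1,\dots,x_N,y_1,\dots,y_N\in\{0,1\}^d$, whether some $x_i$ and $y_j$ have inner product $0$. The Orthogonal Vectors hypothesis states that it cannot be solved in $N^{2-\varepsilon}d^{O(1)}$ time for any $\varepsilon>0$. It follows from the Strong Exponential Time Hypothesis~\cite{Williams}.

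\begin{theorem}\label{thm:lower}
Under the Orthogonal Vectors hypothesis, \SimK\ on words given by SLPs cannot be solved in $g\sigma^{1-\varepsilon}\log^{O(1)}n$ time for any $\varepsilon>0$.
\end{theorem}

\begin{proof}
We use the letters $1,\dots,N$ and two further letters $a,b$. For each coordinate $h$, let the word $z_h$ list all $j$ with $y_j[h]=1$. Let $w_i$ be the product of the words $z_h$ with $x_i[h]=1$. Then $j$ is missing from $w_i$ exactly when $x_i$ and $y_j$ are orthogonal. Put
\[
s=(aw_1b)(aw_2b)\cdots(aw_Nb),\qquad t=(a\,1\,2\cdots N\,b)^N .
\]
We can build SLPs of size $g=O(Nd)$ for these words in linear time. Also $\sigma=N+2$ and $n=O(N^2d)$.

Every word of length at most $N$ is a subsequence of $t$. If there is no orthogonal pair, each $aw_ib$ is full, so $s\sim_Nt$. If $j$ is missing from $w_i$, consider the word $b^{i-1}ja^{N-i}$, of length $N$. An embedding in $s$ would have to place $j$ in some $w_{i'}$ with $i'>i$, and fewer than $N-i$ letters $a$ follow it. So $s\not\sim_Nt$.

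An algorithm with the stated running time would therefore solve Orthogonal Vectors in $N^{2-\varepsilon/2}d^{O(1)}$ time, where we may assume $\varepsilon<1$.
\end{proof}

\end{document}
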